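\documentclass[12pt]{iopart}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Odm}{\Omega_{\rm dm}}
\newcommand{\Ob}{\Omega_{\rm b}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}

\begin{document}

\title{On Relating the Mass of Asymmetric Dark Matter to the QCD Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A common origin for baryons and dark matter relates their number densities, but leaves the dark matter mass free. We present a model in which the mass per unit dark charge is calculable from pion physics. Dark fermions are held in pockets of a vacuum that differs in energy from ours only because it has $\bar\theta=\pi$. Their mass per unit charge is $275(3)$~MeV, independent at leading order of all new masses and couplings. This gives $\Odm/\Ob=0.883(10)\,r\,(1+\delta)$, where $r$ is the ratio of the dark and $B-L$ asymmetries and $\delta\geq0$ is a surface term that we bound. A model with $r=6$ gives $5.30(6)(1+\delta)$, against the measured $5.36(7)$. An order-of-magnitude treatment of pocket formation indicates $\delta\sim1\%$ for a dark sector at the weak scale.
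\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Most of the mass of ordinary matter is supplied by QCD, and its abundance is set by a small excess of baryons over anti-baryons. Nothing known about dark matter (DM) connects it to either fact. Yet the two cosmic energy densities are close \cite{Planck}:
\beq
\Odm/\Ob=5.36\pm0.07\,.
\label{obs}
\eeq

Asymmetric dark matter (ADM) \cite{ADM} explains part of this coincidence. In their survey of the subject, Davoudiasl and Mohapatra \cite{DM} distinguish models in which an asymmetry is shared between the two sectors, class (I), from those in which the sectors store opposite amounts of a conserved charge, class (II). Either class relates the number densities. The DM mass is then inferred from Eq.~(\ref{obs}). As those authors point out, the explanation is incomplete until one knows why this mass is close to that of the nucleon.

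Can the ADM mass be calculated instead? The existing ways of tying it to QCD fix its order of magnitude, with a coefficient that depends on new parameters or on unsolved strong dynamics. Here we give a construction in which it is determined to about $1\%$ by known properties of the Standard Model (SM). It needs no second confining force and no new mass near 1~GeV.

Section \ref{ideas} states the mechanism and the result, and section \ref{earlier} compares them with earlier work. Section \ref{model} contains the model and the derivation. We discuss the thermal history in section \ref{history}, experimental tests in section \ref{pheno} and astrophysics in section \ref{astro}. Section \ref{summary} concludes.

The two technical sections have different standing. Section \ref{model} is a calculation in controlled approximations. Section \ref{history} consists of scaling estimates for a domain wall network, which we have not simulated. They are used to argue that the pockets form and that they are large.

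\section{The Main Ideas}
\label{ideas}

The mechanism has two ingredients.

(i) A spontaneously broken $Z_2$ symmetry is exact apart from its QCD anomaly. Its two vacua are copies of each other, except that the strong CP angle $\bar\theta$ is $0$ in one and $\pi$ in the other. However high the breaking scale is, their energy densities differ by the SM quantity
\beq
\Delta V={\cal E}_{\rm QCD}(\bar\theta=\pi)-{\cal E}_{\rm QCD}(\bar\theta=0)\,.
\label{DV}
\eeq

(ii) The symmetry exchanges two sets of dark fermions, $\chi_1$ and $\chi_2$. The $\chi_1$ are heavy in our vacuum and nearly massless in the other. An excess of them therefore keeps pockets of the $\bar\theta=\pi$ vacuum inflated. In such a pocket, known as a Fermi ball, the degeneracy pressure balances $\Delta V$, and this fixes the energy per fermion.

With two Dirac fermions in each set, we will find that this energy is
\beq
\mu_*=(6\pi^2\Delta V)^{1/4}=275(3)\MeV .
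\label{mustar}
\eeq
The asymmetry is first carried by a heavy scalar $\Psi$, with dark charge $X=1$, and each $\Psi$ leaves on average one $\chi_1$. Thus $\Psi$ contributes to $\Odm$ like an ADM particle of mass $\mu_*$, whatever its real mass is. Let $r=|n_X/n_{B-L}|$ be the ratio of the dark and visible asymmetries. Our main result is
\beq
\frac{\Odm}{\Ob}=0.883(10)\;r\,(1+\delta)\,,
\label{main}
\eeq
where $\delta\geq0$ accounts for the surface energy of the balls. It is bounded in Eq.~(\ref{delta}) and vanishes for large balls. The number $r$ follows from charge assignments.

\section{Some Early and Recent Proposals}
\label{earlier}

\subsection{Relating the masses or the energy densities}

The usual approach makes DM a baryon of a second confining theory; see Ref.~\cite{ABK} for a recent review. The two confinement scales are related by a mirror symmetry \cite{mirror}, an infrared fixed point \cite{IRFP} or unification \cite{unif}. The mass ratio then depends on symmetry breaking scales, thresholds or initial couplings. Chung \cite{Chung} instead generates the DM mass from the QCD vacuum, which is also our aim. His model uses a strongly coupled chiral theory and a cancellation in a scalar potential, and the mass is estimated by dimensional analysis.

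Other proposals address the energy densities directly. In Ref.~\cite{relax} a modulus relaxes $\Odm/\Ob$ to a ratio of beta functions, equal to $16/3$ for a suitable gauge group. The vacuum potential of the modulus is assumed to be tuned away. Our result also involves a discrete choice, but the corresponding vacuum energies cancel by symmetry. In Ref.~\cite{Yin} the DM mass drops out because it also sets the baryon chemical potential. The answer there is proportional to the ratio of the sphaleron freeze-out temperature to the nucleon mass, while Eq.~(\ref{main}) involves a ratio of two hadronic scales.

\subsection{Nuggets and Fermi balls}

The separate ingredients of our mechanism are known. Fermions confined by vacuum pressure appear in quark nuggets \cite{Witten,Zhit} and fermion solitons \cite{LeePang}. Macpherson and Campbell \cite{MC} obtained Fermi balls from biased domain walls, with the fermions bound to the wall. Hong, Jung and Xie \cite{HJX} obtained volume-filled balls from a first order transition. Their mass per fermion is proportional to the fourth root of a vacuum energy, which is a free parameter. Preskill, Trivedi, Wilczek and Wise \cite{PTWW} showed that the QCD anomaly can remove domain walls; see also Ref.~\cite{walls}.

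The closest work is that of Bai and Chen \cite{BaiChen}. They use QCD-biased $Z_N$ walls to trap ordinary baryons, and find $\Odm/\Ob\approx N-1$ up to an order one correction from the nucleon mass shift, leakage and other effects. We share with them the use of such walls and the equal division of charge among vacua. The new step here is to let the anomalous symmetry act on weakly coupled dark fermions, so that $\Delta V$ itself sets the DM mass. The interior of a ball is then a free Fermi gas, and its mass can be computed.

\section{A Model with a Calculable Mass}
\label{model}

\subsection{Fields and symmetries}

We add to the SM two real scalars $S_{1,2}$, the complex scalar $\Psi$, and Dirac fermions $\chi_i^\pm$ with $i=1,2$. The superscript is the charge under an unbroken $U(1)'$ with coupling $\alpha'\ll1$, whose photon removes the symmetric population. The interactions are
\bea
\fl -{\cal L}_I=V_0+y\sum_{i,\pm}S_i\,\bar\chi_i^\pm\chi_i^\pm
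+\Big[g\,\Psi^*\sum_i\overline{(\chi_i^+)^c}\,\chi_i^-
+c_a\frac{S_1^2-S_2^2}{\Lambda^2}\,\bar Q_a\tilde Hu_R+{\rm h.c.}\Big],
\label{L}\\
\fl V_0=\frac{\lambda}{4}(S_1^2+S_2^2-v^2)^2+\frac{\lambda'}{2}S_1^2S_2^2-j\,(S_1+S_2)\,,
\eea
with $\lambda,\lambda',j>0$. Here $Q_a$ are the quark doublets and $u_R$ is a single right-handed quark. The $Z_2$ symmetry is
\beq
S_1\leftrightarrow S_2\,,\qquad\chi_1\leftrightarrow\chi_2\,,\qquad u_R\to-u_R\,.
\label{Z2}
\eeq
It forbids the usual Yukawa coupling of $u_R$. The up quark mass comes from the last operator in Eq.~(\ref{L}), with $\Lambda\sim300\,v$ for $c_a\sim1$.

There are also two parities, $(S_i,\chi_{iR})\to-(S_i,\chi_{iR})$. They are broken only by the soft term $j$, which can therefore be naturally small. This term raises the minima at negative $S_i$ and leaves two vacua,
\beq
A:\ (S_1,S_2)\simeq(v,\,j/m_2^2)\,,\qquad B:\ (S_1,S_2)\simeq(j/m_2^2,\,v)\,.
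\eeq
The scalar masses are $m_1^2=2\lambda v^2$ and $m_2^2=\lambda'v^2$. In $A$ the $\chi_1$ have mass $M=yv$ and the $\chi_2$ have mass $m=yj/m_2^2$. In $B$ the masses are interchanged. We require weak couplings and
\beq
m\ll\mu_*\ll M,\,m_1,\,m_2\,.
\label{hier}
\eeq
Using the arc $S=v(\cos\varphi,\sin\varphi)$ as a trial path, the tension of the wall between $A$ and $B$ obeys
\beq
\sigma\leq\int_0^{\pi/2}v\sqrt{2V_0}\,d\varphi=\frac12\sqrt{\lambda'}\,v^3\qquad(j\to0).
\eeq

For illustration we use $v=200$~GeV, $\lambda=0.25$, $\lambda'=0.04$, $y=0.3$, $j=0.5\GeV^3$, $\alpha'=g=10^{-5}$ and $m_\Psi=1$~TeV. Then $M=60$~GeV, $m\simeq0.1$~MeV and $\sigma\approx10^6\GeV^3$. None of these numbers enters Eq.~(\ref{mustar}).

\subsection{The energy difference between the vacua}

The transformation (\ref{Z2}) leaves the classical action invariant and maps $B$ to $A$. It rotates one colored Weyl fermion by $\pi$, so its Jacobian shifts $\bar\theta$ by $\pi$. Hence the exact vacuum energies obey
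\beq
{\cal E}_B(\bar\theta)={\cal E}_A(\bar\theta+\pi)\,,
\eeq
where $\bar\theta$ is the value in $A$. Perturbative contributions do not depend on $\bar\theta$, so terms of order $v^4$ or $M^4$ cancel in the difference to all orders.

We live in $A$. We take $\bar\theta\simeq0$ from experiment and assume that there is no QCD axion. The splitting is then Eq.~(\ref{DV}). The response of the $S_i$ to the quark condensate changes it by a relative amount of order $\Delta V/(m_1^2v^2)$, which is negligible.

Chiral perturbation theory expands in the quark masses and can be used at $\bar\theta=\pi$. Let $z=m_u/m_d$ and $\epsilon=(1-z)/(1+z)$. The leading order squared pion mass is $a\,m_\pi^2$, with $a=1$ at $\bar\theta=0$ and $a=\epsilon$ at $\bar\theta=\pi$. The pions in $B$ thus weigh about 80~MeV, and that vacuum is locally stable. At these two angles the next-to-leading order energy, Eq.~(25) of Ref.~\cite{GHVV}, reads
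\beq
\fl {\cal E}_{\rm QCD}=-a\,m_\pi^2f_\pi^2\left\{1-2\xi(\ell-\epsilon^2l_7)
+a\,\xi\left[h+\ell-\frac{3}{64\pi^2}\Big(\ln a-\frac12\Big)\right]\right\}.
\eeq
We have set the renormalization scale to $m_\pi$ and defined $\xi=m_\pi^2/f_\pi^2$, $\ell=(4\bar l_4-\bar l_3)/64\pi^2$ and $h=h_1^r-h_3^r-l_4^r$. Subtraction gives
\bea
\fl \Delta V=\frac{2z}{1+z}\,m_\pi^2f_\pi^2\,(1+\xi K)\,,\\
\fl K=(1+\epsilon)h-(1-\epsilon)\ell+2\epsilon^2l_7
+\frac{3}{64\pi^2}\left(\frac{1+\epsilon}{2}+\frac{\epsilon^2\ln\epsilon}{1-\epsilon}\right).
\eea

We use $m_\pi=134.98$~MeV, $f_\pi=92.21$~MeV, $z=0.48(3)$, $\bar l_3=3(1)$, $\bar l_4=4.0(3)$, $l_7=7(4)\times10^{-3}$ and $h=-4.8(1.4)\times10^{-3}$.\footnote{Eq.~(20) of Ref.~\cite{GHVV} prints $h$ with a positive sign. The negative sign is the one that reproduces the value $\chi_{\rm top}^{1/4}=75.5$~MeV and the $3.5\%$ correction to $\Delta V$ quoted there. The other sign would raise $\mu_*$ by $0.7\%$.} The leading term is $(100.1\MeV)^4$ and $\xi K=-0.034(6)$, so that
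\beq
\Delta V^{1/4}=99.3(1.1)\MeV .
\label{DVnum}
\eeq
The error comes almost entirely from $z$. We omit electromagnetic and higher chiral corrections; their relative effect on $\mu_*$ is a quarter of that on $\Delta V$.

\subsection{The mass per unit charge}

Let $E(N)$ be the lowest energy of a $U(1)'$-neutral state with net $\chi_1$ number $N\gg1$. We bound it on both sides, treating the fermions in the local density (Thomas--Fermi) approximation, as is appropriate for macroscopic $N$.

\subsubsection{Lower bound}

Consider two Dirac species of local mass $m_\chi=y|S_1|$, with energy density $e$ and net number density $n$. The combination $e-\mu n$ is smallest when exactly the states below $\mu$ are filled. For any occupation numbers, therefore,
\beq
\fl e-\mu n\geq-P(\mu,m_\chi)\,,\qquad
P(\mu,m_\chi)=4\int\frac{d^3p}{(2\pi)^3}\max\Big(\mu-\sqrt{p^2+m_\chi^2},\,0\Big).
\eeq
The pressure $P$ vanishes for $m_\chi\geq\mu$, and never exceeds $P(\mu,0)=\mu^4/6\pi^2$. We define $\mu_*$ by $P(\mu_*,0)=\Delta V$. Together with Eq.~(\ref{DVnum}), this is Eq.~(\ref{mustar}).

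Let $U(S)\geq0$ be the full scalar potential, including the QCD term, with $U(A)=0$. Where $y|S_1|\geq\mu_*$ we have $P=0\leq U$. By Eq.~(\ref{hier}), the remaining strip $y|S_1|<\mu_*$ contains $B$ and is far from $A$, and $B$ is its lowest point. There $P\leq\Delta V\leq U$. So $U\geq P$ for all field values. For any scalar profile it follows that
\beq
E-\mu_*N\geq\int d^3x\,\Big[\frac12(\nabla S_i)^2+U(S)-P(\mu_*,y|S_1|)\Big]\geq0\,.
\label{lower}
\eeq
No assumption about the number or shape of the pockets has been made. Free $\chi_1$ particles, which cost $M$ each, also respect this bound.

\subsubsection{Upper bound}

At Fermi energy $\mu_*$ the massless gas has density $n_*=2\mu_*^3/3\pi^2$, so that $\mu_*n_*=4\Delta V$. Define $R_0$ by $N=4\pi R_0^3n_*/3$, and take as a trial state a sphere of vacuum $B$ with radius $\zeta R_0$. Its Fermi momentum is $\mu_*/\zeta$. The fermion, volume and surface energies add up to
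\beq
\fl E_{\rm trial}=\mu_*N\left(\frac{3}{4\zeta}+\frac{\zeta^3}{4}+s\,\zeta^2\right),\qquad
s=\frac{3\sigma}{4\Delta VR_0}=\left(\frac{M_\sigma}{\mu_*N}\right)^{1/3},
\label{trial}
\eeq
where
\beq
M_\sigma=\frac{9\pi\sigma^3}{4\Delta V^2}=1.3\,{\rm kg}\,\left(\frac{\sigma}{10^6\GeV^3}\right)^3.
\eeq
For $\zeta=1$ the bracket equals $1+s$. For $\zeta=(1+4s)^{-1/3}$ we use $\zeta^3\leq\zeta^2$ and find that it is at most $(1+4s)^{1/3}$. Hence
\beq
1\leq\frac{E(N)}{\mu_*N}\leq\min\left\{1+s,\ (1+4s)^{1/3}\right\}.
\label{bounds}
\eeq
The neglected relative corrections are of order $m^2/\mu_*^2$ from the light mass, $\alpha'/\pi$ and $y^2\mu_*^2/m_2^2$ from boson exchange, and $1/(\mu_*R_0)$ from finite size. Each is below $10^{-5}$ in our example.

The minimum of Eq.~(\ref{trial}) per fermion decreases with $N$, so a ball does not split. It cannot emit a $\chi_1$, because its Fermi energy is far below $M$.

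\subsection{The ratio of energy densities}

The interactions (\ref{L}) conserve $X$, with $X(\Psi)=1$ and $X(\chi)=1/2$. Once $\Psi$ has decayed, the net fermion densities obey $n_1+n_2=2n_X$. We assume that the $Z_2$ is restored after inflation, and that reactions involving $\Psi$ stop while the QCD splitting is still negligible. The initial state and the evolution up to then are $Z_2$ symmetric. Averaged over many domains, we therefore have
\beq
n_1=n_2=n_X\,.
\eeq
The two numbers are separately conserved from then on, apart from a very slow leak considered in section \ref{history}. The $\chi_2$ are light in our vacuum and add only a fraction $m/\mu_*$ to the DM density.

We write $\rho_{\rm dm}=(1+\delta)\mu_*|n_X|$. Eq.~(\ref{lower}) gives $\delta\geq0$ however the walls evolve. If the $\chi_1$ end up in balls that have relaxed to their ground states, Eq.~(\ref{bounds}) gives
\beq
0\leq\delta\leq\Big\langle\min\left\{s,\ (1+4s)^{1/3}-1\right\}\Big\rangle\,,
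\label{delta}
\eeq
where the average over balls is weighted by charge. For $\sigma\leq10^6\GeV^3$, any distribution of ball masses above $10^9$~g has $\delta\leq1.1\%$.

On the visible side, sphalerons leave $n_B=C\,n_{B-L}$. A recent calculation through the electroweak crossover gives $C=0.3328(5)$ \cite{sph}. The mean mass per baryon, including electrons and helium binding, is $\bar m=937.1$~MeV. Thus
\beq
\frac{\Odm}{\Ob}=\frac{(6\pi^2\Delta V)^{1/4}}{C\,\bar m}\;r\,(1+\delta)=0.883(10)\;r\,(1+\delta)\,,
\eeq
which is Eq.~(\ref{main}). The size of the primordial asymmetry and any later entropy production cancel. It remains to compute $r$, which we do for each class of Ref.~\cite{DM}.

\subsection{Class (I) models}

The observed ratio needs $r\approx6$. Values of this size arise without large charges. Suppose that there is a primordial $X$ asymmetry. Add one vector-like fermion $F$ with $X=1$ and a coupling $\Psi\bar Ff$, where $f$ is a $Z_2$-even SM fermion. Let right-handed neutrinos keep lepton number violation in equilibrium, in all flavors, down to $T\sim10$~TeV, where $F$ and $\Psi$ are still relativistic. This is a form of wash-in leptogenesis \cite{washin}, with the transfer enforced by hypercharge neutrality as in Ref.~\cite{hyper}.

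The only conserved charges with nonzero chemical potentials are $Y$ and $X$, so a species $k$ has $\mu_k=Y_k\mu_Y+X_k\mu_X$. In units of $T^2/6$, its asymmetry is $\mu_k$ for a Weyl fermion and $2\mu_k$ for a complex scalar. With these weights the SM has $\sum Y^2=11$ and $\sum Y(B-L)=8$. The scalar $\Psi$ and the eight Weyl components of the $\chi$, which we take to be in equilibrium with it, have $\sum X^2=4$. Let $F$ have $w$ Weyl components, hypercharge $Y_F$ and $B-L$ charge $q_F$. Then
\bea
0=n_Y=(11+wY_F^2)\mu_Y+wY_F\mu_X\,,\nonumber\\
n_X=4\mu_X+w(\mu_X+Y_F\mu_Y)\,,\\
n_{B-L}=8\mu_Y+wq_F(\mu_X+Y_F\mu_Y)\,.\nonumber
\eea
The later decay $F\to f\Psi$ conserves both $X$ and $B-L$. Eliminating $\mu_Y$, we obtain
\beq
r=\frac{4(11+wY_F^2)+11w}{w\,|11q_F-8Y_F|}\,.
\eeq
Table \ref{tab} lists all five choices of $f$. Each is within a factor of about two of Eq.~(\ref{obs}). These are free-gas values, and thermal corrections to $r$ can exceed $10\%$, so the table is not a precision test.

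\begin{table}[ht]
\caption{Class (I) models with one vector-like fermion, for $\delta=0$.\label{tab}}
\begin{center}
\begin{tabular}{cccccc}
\hline
$f$ & $w$ & $Y_F$ & $q_F$ & $r$ & $\Odm/\Ob$\\
\hline
$d$ & 6 & $-1/3$ & $1/3$ & $169/57$ & 2.6\\
$L$ & 4 & $-1/2$ & $-1$ & $23/7$ & 2.9\\
$Q$ & 12 & $1/6$ & $1/3$ & $19/3$ & 5.6\\
$u$ & 6 & $2/3$ & $1/3$ & $181/15$ & 10.7\\
$e$ & 2 & $-1$ & $-1$ & $37/3$ & 10.9\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Class (II) models}

Here a charge $(B-L)+qX$ is conserved and vanishes. Then $r=1/q$ exactly, with no thermal corrections. As an example in the spirit of Ref.~\cite{hylo}, take heavy singlet Dirac fermions ${\cal P}$ and ${\cal N}$, and scalars $\Psi_3$ and $\Psi_6$, with the renormalizable couplings
\beq
\bar{\cal P}{\cal N}\Psi_6\,,\qquad\bar{\cal N}LH\,,\qquad\Psi_6^*\Psi_3^2\,,\qquad\Psi_3^*\Psi^3\,.
\eeq
These conserve $B-L$, with ${\cal P}$ and ${\cal N}$ counted as leptons. They also conserve $X$, with $X({\cal P})=6$ and $X(\Psi_k)=k$. Let the primordial asymmetry be in ${\cal P}$, which is neutral under $(B-L)+X/6$, and let the heavy states decay before sphalerons freeze out. Then $r=6$ for any such masses and couplings, and
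\beq
\Odm/\Ob=5.30(6)\,(1+\delta)\,.
\label{six}
\eeq
This agrees with Eq.~(\ref{obs}) for $\delta$ up to a few percent.

We chose the integer 6 knowing the data. They require $r(1+\delta)=6.07(10)$, and an interval of this width contains an integer about one time in five. The agreement is thus a consistency check, and only weak evidence for this particular charge assignment.

\section{Thermal History}
\label{history}

All results in this section are order-of-magnitude estimates.

The dark plasma, at temperature $T_d$, loses contact with the SM when the $S_i$ disappear, at a few GeV in our example. We assume that a long-lived particle then increases the SM entropy by a factor $\Delta_S$. Section \ref{pheno} shows that $\Delta_S>4$ is needed. For definiteness we take $\Delta_S\sim100$, completed by $T\sim1$~GeV, so that $T_d\simeq0.2\,T$ afterwards.

\subsection{Sorting of the fermions}

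When the $Z_2$ breaks, domains of $A$ and $B$ each fill half of space. A wall moving at speed $u$ feels a drag pressure $\eta u$, with $\eta\sim2T_d^4$ once the fermions reflect from it. Balancing drag against tension gives the usual domain size \cite{Kibble,BaiChen},
\beq
L^2\sim\sigma t/\eta\,.
\label{Lsize}
\eeq
Domains with negative $S_i$ collapse once $L>\sigma/(jv)$. In our example this happens at $T_d>M$, before walls can trap anything.

For $T_d<M$, each fermion collects in the domains where it is light. A heavy fermion diffuses by Coulomb scattering with $D\sim0.04/(\alpha'^2T_d)$. Its abundance follows the Boltzmann factor as long as it reaches a wall quickly, that is, while
\beq
\frac{Dt}{L^2}\sim\frac{0.08\,T_d^3}{\alpha'^2\sigma}\gg\frac{M}{T_d}\,.
\eeq
At $T_d=M/40$ the left side is still $3\times10^3$. The equilibrium number of heavy fermions per unit entropy is then $10^{-17}$, so they make up less than $10^{-5}$ of the DM. The condition holds for $\alpha'$ below about $10^{-4}$. For $\alpha'$ above about $10^{-6}$, annihilation into dark photons is fast enough that thermal pairs do not obstruct the collapse described next.

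\subsection{Formation of the balls}

Above the QCD crossover the splitting is $\Delta V(T)\simeq2\chi_{\rm top}(T)$. We approximate the lattice result \cite{Bors} by $\chi_{\rm top}(T)\simeq(75.5\MeV)^4(150\MeV/T)^8$. The thermal pressures of the light fermions on the two sides of a wall cancel by symmetry. The $B$ domains therefore start to shrink at the temperature $T_f$ where $\Delta V(T_f)\sim\sigma/L$, and they stop when the trapped excess supports them.

Write $\eta=\kappa T^4$, with $\kappa\sim10^{-2}$ in our example, and use $t\simeq5\times10^{17}\GeV/T^2$. With $x=\sigma\kappa/(10^4\GeV^3)$, Eq.~(\ref{Lsize}) gives $T_f\simeq0.44\,x^{-1/22}$~GeV. If a volume $L^3$ yields one ball, the observed DM energy per unit entropy, 0.44~eV, implies
\beq
\mu_*N\sim10^9\,{\rm g}\,\left(\frac{\sigma}{10^6\GeV^3}\right)^3x^{-27/22}\,,\qquad s\sim0.01\,x^{9/22}\,.
\label{est}
\eeq
The surface term is small because the walls begin to collapse when $\Delta V(T)$ is only about $10^{-4}$ of its final value.

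For our example Eq.~(\ref{est}) gives $\delta\sim1\%$. At fixed $\kappa$, $\delta$ stays below $10\%$ up to $\sigma^{1/3}\sim600$~GeV, and $1+\delta$ reaches about 3 only at $\sigma^{1/3}\sim20$~TeV. In ordinary ADM the density ratio grows linearly with the dark mass scale.

The main uncertainty is fragmentation, since Eq.~(\ref{delta}) depends on the whole size distribution. If the charge ended up in balls a thousand times lighter than Eq.~(\ref{est}) indicates, our example would have $\delta\sim10\%$.

\subsection{Later evolution}

A single $\chi_1$ cannot turn into a $\chi_2$, because $\chi_1\to-\chi_1$ is a symmetry. A pair can convert by $\Psi$ exchange, but only within the wall, of thickness $1/m_2$, where the two light species overlap. Dimensional analysis gives a lifetime of order $R_0m_2^2m_\Psi^4/(g^4\mu_*^6)\sim10^{26}$~s.

Nucleons are a few tens of MeV lighter at $\bar\theta=\pi$ \cite{theta}, so the balls attract them. The balls fill a fraction $5\times10^{-15}(T/{\rm MeV})^3$ of space. For a binding energy of 35--100~MeV, they can retain a significant share of the nucleons only below $T_b\simeq1$--3~MeV. For nucleon speed $u_N$, the capture rate is at most the geometric one, $3\rho_{\rm dm}u_N/(16\Delta VR_0)$. Integrating from $T_b$ gives a captured fraction of
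\beq
5\times10^{-4}\,\left(\frac{T_b}{\rm MeV}\right)^{3/2}\left(\frac{10^9\,{\rm g}}{\mu_*N}\right)^{1/3}.
\eeq
This raises $\Odm/\Ob$ by a few per mille at most in our example, and by about a percent for $\sigma^{1/3}\sim30$~GeV.

\section{Phenomenology}
\label{pheno}

\subsection{Direct detection and the dark photon}

The density of a large ball is fixed at $4\Delta V=9\times10^{13}\,{\rm g/cm^3}$. A ball of $10^9$~g has a radius of about 0.1~mm, and roughly one would strike the Earth each year. No signal is expected in nuclear recoil experiments. Kinetic mixing of the dark photon is forbidden by the dark charge conjugation $\chi^+\leftrightarrow\chi^-$.

The dark photon and the $\chi_2$ have nine effective degrees of freedom. They decouple when the SM has about 80, and the $\chi_2$ pairs later annihilate. This gives
\beq
\Delta N_{\rm eff}\simeq\frac{36}{7}\left(\frac92\right)^{1/3}\left(\frac{10.75}{80\,\Delta_S}\right)^{4/3}\simeq0.6\,\Delta_S^{-4/3}.
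\eeq
The limit $\Delta N_{\rm eff}<0.107$ \cite{Neff} is met for $\Delta_S>4$. Some entropy production is thus a necessary part of the model.

\subsection{Collider and flavor searches}

The scalar $S_1$ couples to up quarks with strength $2m_u/v\sim10^{-5}$. For generic $c_a$ it induces a $D$--$\bar D$ mixing operator with a coefficient of order $10^{-14}\GeV^{-2}$, near present sensitivity. The operator is absent if $c_a$ is orthogonal to the other two columns of the up-type Yukawa matrix. The symmetries also allow $|H|^2(S_1^2+S_2^2)$, which we take to be small. It would give invisible Higgs decays, and it does not affect $\Delta V$.

\subsection{Other probes}

A QCD axion would relax $\bar\theta$ to zero in both vacua, so its discovery would exclude the model as formulated here. Eq.~(\ref{six}) can also be tested more sharply, since its error is dominated by $m_u/m_d$. Because $\delta\geq0$, a measured ratio below the $\delta=0$ value would exclude $r=6$ regardless of how the balls form.

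\section{Astrophysical Implications}
\label{astro}

The balls are cold and effectively collisionless, with $\pi R_0^2/(\mu_*N)\sim10^{-12}\,{\rm cm^2/g}$ in our example. Their mass lies in the interval from 55~g to $10^{17}$~g that Ref.~\cite{macro} found open for objects of nuclear density. Later work excludes some masses through stellar ignition and treats broad mass distributions \cite{macro2}. We have not recast those limits for balls that nuclei can enter.

A ball captured by a neutron star could grow if dense matter favors $\bar\theta=\pi$. The bulk energy balance is the same as in the question of whether neutron stars source the QCD axion \cite{Balkin}, and it depends on the poorly known quark condensate at several times nuclear density. If growth occurs, the affected stars would have $\bar\theta=\pi$ cores.

\section{Summary and Concluding Remarks}
\label{summary}

We have shown that the mass which ADM models take from cosmological data can instead be computed. A QCD-anomalous exchange symmetry makes the ground state energy per unit dark charge approach $(6\pi^2\Delta V)^{1/4}=275(3)$~MeV at large charge. The density ratio is then $0.883(10)\,r$, up to a non-negative surface term with an explicit bound. Five simple class (I) models fall within about a factor of two of the observed value, and a class (II) model with $r=6$ matches it with no continuous parameter fitted to the ratio.

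The model does not explain why $\bar\theta$ is small or why its scalars are light compared with the Planck scale. It needs some late entropy production, and its masses and couplings must lie within the ranges described above. The lower bound on $\Odm/\Ob$ is independent of wall dynamics. The expectation that this bound is saturated to about a percent rests on the estimates of section \ref{history}, and a simulation of the collapsing network is needed to establish it.

\end{document}
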